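\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\p}{\partial}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the entanglement principle]{A short proof of the entanglement principle for the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the entanglement principle of Feizmohammadi and Lin: if exponentially decaying distributions $u_1,\ldots,u_N$ on $\R^n$ vanish on a nonempty open set, and so does $\sum_k(-\Delta)^{s_k}u_k$ with nonresonant fractional exponents $s_k$, then every $u_k$ is zero. The proof rests on the singular integral formula for the fractional Laplacian, Euler's Beta integral and the Schwarz lemma, and it treats even and odd dimensions together. It uses no heat kernel or resolvent estimates, no support theorem for spherical means, and no earlier unique continuation theorem for differential or nonlocal operators.
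\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For $s\in(0,1)$, a nonzero function $u$ and its fractional Laplacian $(-\Delta)^su$ cannot both vanish on a nonempty open subset of $\R^n$. This \emph{unique continuation property} goes back to Riesz \cite{Rie38}. Ghosh, Salo and Uhlmann \cite{GSU20} established it in Sobolev spaces of every order, by means of the extension problem of \cite{CS07} and the Carleman estimates of \cite{Rul15}, and used it to solve the fractional Calder\'on problem. An elementary proof was recently given by Berger and Schilling \cite{BS26}. This paper gives an elementary proof of the corresponding statement for several functions and several exponents.

\subsection{The entanglement principle}

The problem is the following.

\begin{question}\label{question}
Let $\mathcal O\subset\R^n$ be nonempty and open, and take exponents $s_1,\ldots,s_N\in(0,\infty)\setminus\N$ and coefficients $b_1,\ldots,b_N\in\C\setminus\{0\}$. When do the conditions
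\begin{equation}\label{eq:ent}
u_1=\cdots=u_N=0\quad\text{and}\quad\sum_{k=1}^N b_k(-\Delta)^{s_k}u_k=0\quad\text{in }\mathcal O
\end{equation}
force all the $u_k$ to vanish on $\R^n$?
\end{question}

Feizmohammadi, Krupchyk and Uhlmann \cite{FKU24} answered the analogous question on closed Riemannian manifolds and named the result the \emph{entanglement principle}. The Euclidean principle is due to Feizmohammadi and Lin \cite{FL24}. It requires a decay condition and a condition on the exponents.

\begin{definition}[Exponential decay]\label{def:decay}
A distribution $u\in H^{-r}(\R^n)$, $r\in\R$, decays exponentially if, for some $C,\rho>0$,
\begin{equation}\label{eq:decay}
|\langle u,\phi\rangle|\le Ce^{-\rho R}\|\phi\|_{H^r(\R^n)}
\end{equation}
whenever $R\ge1$ and $\phi\in C_0^\infty(\{|x|>R\})$.
\end{definition}

The exponents will be nonresonant in the following sense:
\begin{equation}\label{H}
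s_k-s_j\notin\Z\cup\Big(\frac n2+\Z\Big)\qquad\text{for all }j\ne k.\tag{H}
\end{equation}

\begin{theorem}[Entanglement principle]\label{thm:ent}
Let $n\ge1$, let $\mathcal O\subset\R^n$ be nonempty and open, and let $s_1,\ldots,s_N\in(0,\infty)\setminus\N$ satisfy \eqref{H}. Suppose that $u_1,\ldots,u_N\in H^{-r}(\R^n)$, $r\in\R$, decay exponentially and satisfy \eqref{eq:ent} with $b_1,\ldots,b_N\in\C\setminus\{0\}$. Then $u_k=0$ on $\R^n$ for every $k$.
\end{theorem}

\begin{remark}
We compare this statement with the known ones.
\begin{enumerate}[(i)]
\item Theorem~\ref{thm:ent} contains \cite[Theorem 1.2]{FL24}. The set excluded in \eqref{H} is $\Z$ for even $n$ and $\frac12\Z$ for odd $n$, exactly as in that theorem. The decay assumed there is \eqref{eq:decay} with $e^{-\rho R^\gamma}$, $\gamma>1$, in place of $e^{-\rho R}$, which is a stronger requirement.
\item For $n\ge2$, Lin and Liu \cite[Theorem 1.3]{LL26} have proved more. They allow the decay $e^{-\rho\sqrt R}$ and compactly supported perturbations of the coefficients of the Laplacian. They also show that the exclusion of half-integers in odd dimensions is necessary and that Schwartz decay is not enough \cite[Theorem 1.6]{LL26}. We do not reprove these results. The contribution of this paper is the proof of Theorem~\ref{thm:ent}.
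\end{enumerate}
\end{remark}

\subsection{Earlier proofs and applications}

We know of two earlier proofs of the Euclidean principle. The one in \cite{FL24}, which builds on \cite{FKU24}, uses the heat semigroup to construct a meromorphic function that vanishes at the positive integers. Growth estimates and Pila's refinement of Carlson's theorem \cite{Pil05} show that this function is zero. Its residues are then computed separately in even and odd dimensions. A Fourier--Laplace argument converts the resulting identities into the vanishing of spherical means, and a support theorem for the spherical mean transform finishes the proof.

The proof in \cite{LL26} first turns \eqref{eq:ent} into an identity between resolvents, using an off-diagonal estimate and the determinacy of a moment problem. It then separates the exponents by expanding the resolvent at zero energy, with estimates for the remainders. The expansions are different in the two parities, since logarithms occur in even dimensions.

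The principle is applied in \cite{FL24} to Runge approximation and to the recovery of coefficients in fractional polyharmonic equations. Versions for parabolic operators and for hyperbolic space appear in \cite{LLY25} and \cite{Lin26}.

\subsection{Outline of the proof of Theorem~\ref{thm:ent}}

One convolution reduces the theorem to smooth functions $v_k$ and exponents $\alpha_k\in(0,1)$. Three steps follow. We keep from \cite{FKU24,FL24} the idea of interpolating in the power of the Laplacian and separating the terms by the poles of Gamma functions. In particular, our function $F$ is that of \cite[Lemma 3.3]{FL24}, up to the factor $-4^z$.

\medskip
\noindent\textbf{Step I.} We define $F(x,z)$ directly from the kernels $|x-y|^{-n-2\alpha_k-2z}$. It satisfies $\Delta_xF(x,z)=4F(x,z+1)$, so it vanishes at $z=0,1,2,\ldots$. The main observation is that $F$ becomes \emph{bounded} in the right half-plane after division by $\Gamma(z+n+1)^2$ and an exponential. The Schwarz lemma then gives $F=0$. This replaces the heat semigroup, the growth estimates and Pila's theorem.

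\medskip
\noindent\textbf{Step II.} In every dimension we look at the same points $z=-\alpha_j-\frac n2-m$. Condition \eqref{H} says that only the $j$th term of $F$ can have a pole there, and hence $\int v_j(y)|x-y|^{2m}\,dy=0$. The order of the pole plays no role and no residue is computed.

\medskip
\noindent\textbf{Step III.} The derivatives of the functions $|x|^{2m}$ span all polynomials. So every moment of $v_j$ vanishes, and $v_j=0$ because its Fourier transform is analytic. This replaces the spherical mean transform. Differentiating a kernel to produce a rich family of test functions is the classical approach to the case $N=1$, and our induction is similar to the one used for negative powers of $|x|$ in \cite[Section 2]{BS26}.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} fixes the notation and proves two classical lemmas. Section~\ref{sec:ent} contains the proof of Theorem~\ref{thm:ent}.

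\section{Preliminaries}\label{sec:prelim}

\subsection{Function spaces and the fractional Laplacian}

We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. The open ball of radius $R$ about $x$ is $B_R(x)$, and $\mathcal S(\R^n)$ is the Schwartz space. The space $H^r(\R^n)$ consists of the tempered distributions $u$ whose Fourier transform is a function with $(1+|\xi|^2)^{r/2}\widehat u\in L^2(\R^n)$. For $s\ge0$, the operator $(-\Delta)^s$ acts on these spaces as the Fourier multiplier $|\xi|^{2s}$.

We use the standard singular integral formula \cite[Section 3]{DPV12}: for each $\alpha\in(0,1)$ there is $c_{n,\alpha}>0$ such that
\begin{equation}\label{eq:singular}
(-\Delta)^\alpha v(x)=c_{n,\alpha}\,\mathrm{p.v.}\!\int_{\R^n}\frac{v(x)-v(y)}{|x-y|^{n+2\alpha}}\,dy,\qquad v\in\mathcal S(\R^n),\ x\in\R^n.
\end{equation}

\subsection{Two lemmas in the right half-plane}

The Gamma function is meromorphic on $\C$, has no zeros, and has its poles at $0,-1,-2,\ldots$. For $p>0$ we set
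\[
(p)_z=\frac{\Gamma(z+p)}{\Gamma(p)},\qquad\text{so that}\qquad (p)_0=1,\quad (p)_{z+1}=(z+p)\,(p)_z.
\]

\begin{lemma}\label{lem:beta}
If $0<p<a$ and $\re z\ge0$, then $|(p)_z|\le|(a)_z|$.
\end{lemma}

\begin{proof}
Euler's Beta integral gives
\[
\frac{(p)_z}{(a)_z}=\frac{\int_0^1t^z\,t^{p-1}(1-t)^{a-p-1}\,dt}{\int_0^1t^{p-1}(1-t)^{a-p-1}\,dt},
\]
and $|t^z|\le1$ for $0<t<1$.
\end{proof}

The next lemma is the special case of Blaschke's theorem that is familiar from the proof of the M\"untz--Sz\'asz theorem; see \cite[Chapter 15]{Rud87}.

\begin{lemma}\label{lem:blaschke}
A bounded holomorphic function $G$ on $\{\re z>0\}$ that vanishes on $\N$ is identically zero.
\end{lemma}

\begin{proof}
Let $|G|\le M$. For $m\in\N$, the function $(z-m)/(z+m)$ maps the half-plane conformally onto the unit disc and sends $m$ to $0$. By the Schwarz lemma, the quotient of $G$ by this function is again holomorphic and bounded by $M$. Dividing successively for $m=1,\ldots,L$, we obtain for $0<t<1$
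\[
|G(t)|\le M\prod_{m=1}^L\frac{m-t}{m+t}\le M\exp\Big(-t\sum_{m=1}^L\frac1m\Big).
\]
Letting $L\to\infty$ shows that $G=0$ on $(0,1)$, and hence everywhere.
\end{proof}

\section{Entanglement principle}\label{sec:ent}

We begin by reducing Theorem~\ref{thm:ent} to its smooth case.

\begin{theorem}\label{thm:smooth}
Let $\alpha_1,\ldots,\alpha_N\in(0,1)$ satisfy \eqref{H}, and let $v_1,\ldots,v_N\in\mathcal S(\R^n)$ satisfy $|v_k(y)|\le Ce^{-\rho|y|}$ for some $C,\rho>0$. Suppose that
\begin{equation}\label{eq:smooth}
v_1=\cdots=v_N=0\quad\text{and}\quad\sum_{k=1}^N(-\Delta)^{\alpha_k}v_k=0\quad\text{in }B_{2\delta}(x_0)
\end{equation}
for some $x_0\in\R^n$ and $\delta>0$. Then $v_k=0$ on $\R^n$ for every $k$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:ent} via Theorem~\ref{thm:smooth}]
Choose $x_0$ and $\delta\in(0,1)$ with $B_{3\delta}(x_0)\subset\mathcal O$, and fix a nonzero $\psi\in C_0^\infty(B_\delta(0))$. Write $s_k=\ell_k+\alpha_k$ with $\ell_k\in\N_0$ and $\alpha_k\in(0,1)$. The $\alpha_k$ still satisfy \eqref{H}. Set
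\[
\psi_k=b_k(-\Delta)^{\ell_k}\psi\in C_0^\infty(B_\delta(0)),\qquad v_k=u_k*\psi_k\in C^\infty(\R^n).
\]
For $|y|\ge2$ and any multi-index $\beta$, we apply \eqref{eq:decay} with $R=|y|-1$ to the test function $(\p^\beta\psi_k)(y-\cdot)$. This gives $|\p^\beta v_k(y)|\le C_\beta e^{-\rho|y|}$, so $v_k$ is a Schwartz function with the required decay. On the Fourier side one sees that
\[
\sum_{k=1}^N(-\Delta)^{\alpha_k}v_k=\psi*\sum_{k=1}^Nb_k(-\Delta)^{s_k}u_k,
\]
so \eqref{eq:ent} implies \eqref{eq:smooth}. Theorem~\ref{thm:smooth} now yields $0=\widehat{v_k}=b_k|\xi|^{2\ell_k}\widehat\psi\,\widehat{u_k}$. The function $\widehat\psi$ is real analytic and not identically zero, so it is nonzero almost everywhere. Hence $u_k=0$.
\end{proof}

From now on we work under the hypotheses of Theorem~\ref{thm:smooth}, and we put $\omega=B_\delta(x_0)$.

\subsection{Interpolation of a bounded function}

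For $x\in\omega$ and $z\in\C$, define
\[
I_k(x,z)=\int_{\R^n\setminus B_{2\delta}(x_0)}v_k(y)\,|x-y|^{-n-2\alpha_k-2z}\,dy.
\]
Here $|x-y|\ge\delta$ and $v_k$ decays rapidly, so we may differentiate under the integral sign. Thus $I_k$ is smooth in $x$ and entire in $z$. With $c_k=c_{n,\alpha_k}$ from \eqref{eq:singular}, set
\begin{equation}\label{eq:F}
F(x,z)=\sum_{k=1}^Nc_k\,(\alpha_k+1)_z\,\big(\alpha_k+\tfrac n2\big)_z\,I_k(x,z).
\end{equation}
As a function of $z$, this is meromorphic on $\C$ and has no poles in $\{\re z\ge0\}$.

\begin{proposition}\label{prop:F}
For each $x\in\omega$, the meromorphic function $F(x,\cdot)$ is identically zero.
\end{proposition}

\begin{proof}
By \eqref{eq:singular} and \eqref{eq:smooth},
\[
F(x,0)=-\sum_{k=1}^N(-\Delta)^{\alpha_k}v_k(x)=0,\qquad x\in\omega.
\]
The identity $\Delta|x|^\lambda=\lambda(\lambda+n-2)|x|^{\lambda-2}$, valid for $x\ne0$, gives
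\[
\Delta_xI_k(x,z)=4\,(z+\alpha_k+1)\big(z+\alpha_k+\tfrac n2\big)\,I_k(x,z+1).
\]
Hence $\Delta_xF(x,z)=4F(x,z+1)$ for $\re z\geq 0$. By induction, $F(x,m)=0$ for all $x\in\omega$ and $m\in\N_0$.

Now fix $x\in\omega$ and let $\re z\ge0$. Since $|x-y|\ge\delta$ in the integral defining $I_k$, we have $|\delta^{2z}I_k(x,z)|\le\delta^{-n-2\alpha_k}\|v_k\|_{L^1}$. Both $\alpha_k+1$ and $\alpha_k+\frac n2$ lie in $(0,n+1)$. Lemma~\ref{lem:beta} therefore shows that the holomorphic function
\[
G(z)=\frac{\delta^{2z}\,F(x,z)}{\big((n+1)_z\big)^2}\qquad\text{satisfies}\qquad|G(z)|\le\sum_{k=1}^Nc_k\,\delta^{-n-2\alpha_k}\|v_k\|_{L^1}.
\]
As $G$ vanishes on $\N$, Lemma~\ref{lem:blaschke} gives $G=0$. So $F(x,\cdot)$ vanishes in the right half-plane, and by the identity theorem it vanishes identically.
\end{proof}

\subsection{Separation of the terms at the poles}

This is the only place where \eqref{H} is needed.

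\begin{proposition}\label{prop:radial}
For every $j\in\{1,\ldots,N\}$,
\begin{equation}\label{eq:radial}
\int_{\R^n}v_j(y)\,|x-y|^{2m}\,dy=0\qquad\text{for all }x\in\omega\text{ and }m\in\N_0.
\end{equation}
\end{proposition}

\begin{proof}
Fix $j$, $x$ and $m$, and let $z_0=-\alpha_j-\frac n2-m$. For $k\ne j$, condition \eqref{H} says that neither $z_0+\alpha_k+1$ nor $z_0+\alpha_k+\frac n2$ is an integer. So the $k$th term of \eqref{eq:F} is holomorphic at $z_0$. The terms add up to zero by Proposition~\ref{prop:F}, and therefore the $j$th term has no pole at $z_0$ either.

On the other hand, $\Gamma(z+\alpha_j+\frac n2)$ has a pole at $z_0$, and the factor $\Gamma(z+\alpha_j+1)$ cannot cancel it because $\Gamma$ has no zeros. It follows that $I_j(x,z_0)=0$. Since $-n-2\alpha_j-2z_0=2m$ and $v_j=0$ on $B_{2\delta}(x_0)$, this is \eqref{eq:radial}.
\end{proof}

\subsection{Vanishing of all moments}

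It remains to pass from the powers $|x-y|^{2m}$ to arbitrary polynomials.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Fix $j$, and let $\mathcal P$ be the vector space of polynomials $P$ on $\R^n$ such that $P*v_j=0$ in $\omega$. It is closed under differentiation, because $\omega$ is open and $\p_i(P*v_j)=(\p_iP)*v_j$.

We claim that $Q(x)|x|^{2m}\in\mathcal P$ for every polynomial $Q$ and every $m\in\N_0$. For constant $Q$ this is Proposition~\ref{prop:radial}. Suppose that the claim holds for all $m$ and all $Q$ of degree at most $d$. For such $Q$, the right-hand side of
\[
2(m+1)\,x_i\,Q\,|x|^{2m}=\p_i\big(Q\,|x|^{2m+2}\big)-(\p_iQ)\,|x|^{2m+2}
\]
belongs to $\mathcal P$. So the claim holds in degree $d+1$, and by induction in every degree.

Taking $m=0$, we see that $\mathcal P$ contains every polynomial. Evaluating $P*v_j$ at $x_0$ with $P(x)=(x_0-x)^\beta$ gives
\[
\int_{\R^n}y^\beta v_j(y)\,dy=0\qquad\text{for every multi-index }\beta.
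\]
In other words, all derivatives of $\widehat{v_j}$ vanish at the origin. Since $|v_j(y)|\le Ce^{-\rho|y|}$, the function $\widehat{v_j}$ extends holomorphically to the connected set $\{\zeta\in\C^n:|\im\zeta|<\rho\}$. Hence $\widehat{v_j}=0$, and so $v_j=0$.
\end{proof}

\begin{thebibliography}{DPV12}

\bibitem[BS26]{BS26}
D.~Berger and R.~L. Schilling, \emph{On the unique continuation principle for a class of translation invariant nonlocal operators}, arXiv:2604.02357 (2026).

\bibitem[CS07]{CS07}
L.~Caffarelli and L.~Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.

\bibitem[DPV12]{DPV12}
E.~Di~Nezza, G.~Palatucci and E.~Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. \textbf{136} (2012), 521--573.

\bibitem[FKU24]{FKU24}
A.~Feizmohammadi, K.~Krupchyk and G.~Uhlmann, \emph{Calder\'on problem for fractional Schr\"odinger operators on closed Riemannian manifolds}, arXiv:2407.16866 (2024).

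\bibitem[FL24]{FL24}
A.~Feizmohammadi and Y.-H. Lin, \emph{Entanglement principle for the fractional Laplacian with applications to inverse problems}, arXiv:2412.13118 (2024).

\bibitem[GSU20]{GSU20}
T.~Ghosh, M.~Salo and G.~Uhlmann, \emph{The Calder\'on problem for the fractional Schr\"odinger equation}, Anal. PDE \textbf{13} (2020), 455--475.

\bibitem[LLY25]{LLY25}
R.-Y. Lai, Y.-H. Lin and L.~Yan, \emph{Entanglement principle and fractional Calder\'on problem for nonlocal parabolic operators}, arXiv:2510.18641 (2025).

\bibitem[Lin26]{Lin26}
Y.-H. Lin, \emph{Entanglement principle for fractional Laplacian on hyperbolic spaces and applications to inverse problem}, arXiv:2603.11702 (2026).

\bibitem[LL26]{LL26}
Y.-H. Lin and H.~Liu, \emph{Sharp entanglement and decay thresholds for fractional elliptic operators}, arXiv:2611.34585 (2026).

\bibitem[Pil05]{Pil05}
J.~Pila, \emph{Note on Carlson's theorem}, Rocky Mountain J. Math. \textbf{35} (2005), 2107--2112.

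\bibitem[Rie38]{Rie38}
M.~Riesz, \emph{Int\'egrales de Riemann--Liouville et potentiels}, Acta Sci. Math. (Szeged) \textbf{9} (1938), 1--42.

\bibitem[Rud87]{Rud87}
W.~Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill, New York, 1987.

\bibitem[R\"ul15]{Rul15}
A.~R\"uland, \emph{Unique continuation for fractional Schr\"odinger equations with rough potentials}, Comm. Partial Differential Equations \textbf{40} (2015), 77--114.

\end{thebibliography}

\end{document}
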